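\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\str{{\rm str}}
\def\bi{\mathbf{i}}

\begin{document}

\begin{frontmatter}

\title{On the second Zassenhaus conjecture for the double covers of the symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a double cover of a symmetric or alternating group of degree at least $4$. We prove the second Zassenhaus conjecture for $G$: every group basis of $\Z G$ is conjugate to $G$ in $\Q G$. An automorphism of $\Z G$ attaches a sign to each pair of associate spin characters, and the conjecture amounts to the equality of all these signs. In general this cannot be read off from the ordinary and modular character tables. We compare the signs at odd primes, using idempotent truncations of the Sergeev superalgebra.
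\end{abstract}

\begin{keyword}
integral group rings \sep Zassenhaus conjecture \sep spin characters \sep blocks \sep Sergeev superalgebras
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s1}

For a finite group $G$, a {\it group basis} of $\Z G$ is a group of units of augmentation $1$ which is a $\Z$-basis of $\Z G$. An automorphism of $\Z G$ is {\it normalised} if it preserves the augmentation, and {\it central} if it fixes the centre pointwise. By the Skolem--Noether theorem, a central automorphism is conjugation by a unit of $\Q G$.

\begin{definition}[see \cite{Sehgal,MdR}]
The {\it second Zassenhaus conjecture} (ZC2) holds for $G$ if every group basis of $\Z G$ is conjugate to $G$ by a unit of $\Q G$.
\end{definition}

Roggenkamp and Scott proved (ZC2) for nilpotent groups \cite{RS}. They also found a solvable counterexample; see \cite{Klingler}. For groups that are close to being simple the question has been studied family by family. It has a positive answer for symmetric groups (Peterson \cite{Peterson}), for finite Coxeter groups \cite{BGK}, for several series of groups of Lie type of small rank \cite{BHK,Bleher}, and for many sporadic groups \cite{BlK}. We refer to \cite{MdR} for a survey. Here we settle the question for Schur's double covers. We know of no earlier result on it for covers of unbounded degree.

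\begin{notation}\label{not}
Let $n\geq 4$. We write $\tilde S_n$ for either of the two Schur covers of $S_n$, $z$ for its central involution, and $\tilde A_n$ for the preimage of $A_n$. From now on $G$ is $\tilde S_n$ or $\tilde A_n$. The number of parts of a partition $\lambda$ is its {\it length} $\ell(\lambda)$, and $\lambda$ is {\it strict} if its parts are distinct.
\begin{enumerate}[$\bullet$]
\item If $G=\tilde S_n$, then $\D$ is the set of strict partitions $\lambda$ of $n$ with $n-\ell(\lambda)$ odd, and $\sigma$ is the automorphism of $G$ that multiplies the elements outside $\tilde A_n$ by $z$.
\item If $G=\tilde A_n$, then $\D$ is the set of strict partitions $\lambda$ of $n$ with $n-\ell(\lambda)$ even, and $\sigma$ is conjugation by an element of $\tilde S_n\setminus \tilde A_n$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{main}
Let $G$ be $\tilde S_n$ or $\tilde A_n$, where $n\geq 4$.
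\begin{enumerate}[{\rm (i)}]
\item Every normalised automorphism of $\Z G$ is the composite of an automorphism of $G$ and a central automorphism.
\item The second Zassenhaus conjecture holds for $G$.
\end{enumerate}
\end{theorem}

The irreducible spin characters of $G$ that are moved by $\sigma$ form pairs $\chi_\lambda^+,\chi_\lambda^-$, indexed by $\lambda\in\D$. Up to an automorphism of $G$, a normalised automorphism $\alpha$ of $\Z G$ preserves cycle types. It then acts on the centre through a family of signs $(\varepsilon_\lambda)_{\lambda\in\D}$, where $\varepsilon_\lambda=-1$ means that $\alpha$ interchanges $\chi_\lambda^+$ and $\chi_\lambda^-$; see Proposition \ref{signs}. So the substance of Theorem \ref{main} is the next statement.

\begin{theorem}\label{coherent}
If a normalised automorphism of $\Z G$ preserves cycle types, then its signs $\varepsilon_\lambda$ $(\lambda\in\D)$ are all equal.
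\end{theorem}

\begin{remark}
By Schur's formulas, complex conjugation interchanges the pairs of length $\ell$ exactly when it fixes those of length $\ell+2$. Two such lengths occur in $\D$ whenever $n\geq 10$. Complex conjugation respects the character table, the power maps and every decomposition matrix, so these data cannot prove Theorem \ref{coherent}. One needs an argument that tells automorphisms from anti-automorphisms. Proposition \ref{length} supplies it.
\end{remark}

Section \ref{s2} introduces the signs and collects the facts we use about Sergeev superalgebras. In Section \ref{s3} we write certain idempotent truncations as tensor products. This lets us compare signs of partitions of equal length in Section \ref{s4}, and of different lengths in Section \ref{s5}. Section \ref{s6} contains the combinatorics which joins these comparisons, made at different primes. The two theorems are proved in Section \ref{s7}.

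\section{Preliminaries}\label{s2}

\begin{void}\label{schur}
\textbf{Classes and spin characters.} The following results are due to Schur; see \cite[Chapters 3, 4 and 8]{HH}. The cycle type of an element of $G$ is that of its image in $S_n$. Let $\gamma$ be a cycle type occurring in $G$.
\begin{enumerate}[$\bullet$]
\item If $\gamma\notin\D$, then the elements of type $\gamma$ form one class, or two classes of which exactly one consists of elements of odd order.
\item If $\gamma\in\D$ has an even part, then they form two classes, which $\sigma$ interchanges.
\item If $\gamma\in\D$ has only odd parts, then they form four classes $C_1,C_2,zC_1,zC_2$. Here $C_1,C_2$ consist of elements of odd order and are interchanged by $\sigma$.
\end{enumerate}
A {\it spin character} is one on whose representation $z$ acts as $-1$. For $\lambda\in\D$, the difference $\chi_\lambda^+-\chi_\lambda^-$ vanishes outside the elements of type $\lambda$.
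\end{void}

\begin{void}\label{classsums}
\textbf{Class sums.} Any two group bases of $\Z G$ have the same class sums. The resulting bijection between their classes preserves orders of elements and character values, and commutes with power maps; see \cite[\S 36]{Sehgal} and \cite{MdR}. In particular, a normalised automorphism permutes the classes of $G$.
\end{void}

\begin{proposition}\label{signs}
Let $\alpha$ be a normalised automorphism of $\Z G$.
\begin{enumerate}[{\rm (i)}]
\item After composing with an automorphism of $G$, $\alpha$ preserves cycle types.
\item Suppose that $\alpha$ preserves cycle types. Then it fixes the classes whose type is not in $\D$. On the classes of a type $\lambda\in\D$ it acts as the identity or as $\sigma$; put $\varepsilon_\lambda=1$ or $-1$ accordingly. Then $\alpha$ fixes all $\sigma$-invariant characters, and multiplies $\chi_\lambda^+-\chi_\lambda^-$ by $\varepsilon_\lambda$.
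\end{enumerate}
\end{proposition}

\begin{proof}
The automorphism $\alpha$ fixes $z$, so it induces a normalised automorphism of $\Z[G/\langle z\rangle]$.

Let $G=\tilde S_n$. By \cite{Peterson}, the induced permutation of the classes of $S_n$ comes from an automorphism of $S_n$. That automorphism is inner even if $n=6$, because the lifts of a transposition and of a triple transposition have different orders.

Let $G=\tilde A_n$. For $n\leq 6$ the order of an element of $A_n$ determines its type, except for the two types of order $3$ in $A_6$. These are interchanged by an automorphism of $\tilde A_6$. For $n\geq 7$, the group $A_n$ has only one irreducible character of degree $n-1$; see \cite{Rasala} and, for $n=7,8$, \cite{Atlas}. So $\alpha$ preserves the numbers of fixed points of all powers of an element, and these numbers determine its type.

This proves (i). Statement (ii) follows from \ref{schur} and \ref{classsums}.
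\end{proof}

Until the end of the proof of Theorem \ref{coherent} we fix an $\alpha$ which preserves cycle types. For $\lambda,\mu\in\D$ we write $\lambda\sim\mu$, and call $\lambda$ and $\mu$ {\it linked}, if $\varepsilon_\lambda=\varepsilon_\mu$.

In Sections \ref{s2}--\ref{s5}, $p$ is an odd prime and $\O$ is a complete discrete valuation ring of characteristic $0$, with maximal ideal $\m$ and algebraically closed residue field $k$ of characteristic $p$. Its field of fractions $K$ is taken large enough to contain the square roots we use and to split the modules that occur. A bar denotes reduction modulo $\m$.

\begin{void}\label{super}
\textbf{Superalgebras.} See \cite[Chapter 12]{Kleshchev}. Tensor products of superalgebras and supermodules follow the sign rule, and simple supermodules are counted up to change of parity. A simple supermodule has {\it type} $\mathsf M$ if it is simple as an ungraded module. Otherwise it has {\it type} $\mathsf Q$, and it is the sum of two non-isomorphic simple modules which the parity automorphism interchanges. An outer tensor product of simple supermodules is simple if at most one factor has type $\mathsf Q$.

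A {\it trace} on a superalgebra is a linear form that vanishes on supercommutators. A split simple superalgebra over $K$ has a nonzero trace, unique up to a scalar. In type $\mathsf M$ it is the supertrace $\str$. In type $\mathsf Q$ it is the difference of the two ungraded characters.
\end{void}

\begin{void}\label{affine}
\textbf{Affine Sergeev superalgebras.} See \cite{Nazarov} and \cite[Chapters 14--16]{Kleshchev}. The $\O$-superalgebra $\H_d$ is generated by the Coxeter generators $s_1,\dots,s_{d-1}$ of $S_d$, by anticommuting odd elements $c_1,\dots,c_d$ with $c_r^2=1$, and by commuting even elements $x_1,\dots,x_d$. The group $S_d$ is even and permutes the $c_r$. The element $x_r$ anticommutes with $c_r$ and commutes with the other $c_t$, and
$$s_rx_r=x_{r+1}s_r-1-c_rc_{r+1},\qquad s_rx_t=x_ts_r\quad(t\neq r,r+1).$$
Let $\P_d=\H_1^{\otimes d}$ be the subalgebra generated by the $x_r$ and $c_r$. Then $\H_d$ is a free right $\P_d$-module with basis $S_d$, and $s_rf-s_r(f)s_r\in\P_d$ for $f\in\P_d$.

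A {\it weight} of a supermodule is a sequence of simultaneous generalised eigenvalues of $x_1^2,\dots,x_d^2$. The even element
\begin{equation}\label{theta}
\Theta_r=s_r(x_r^2-x_{r+1}^2)+(x_r+x_{r+1})+c_rc_{r+1}(x_r-x_{r+1})
\end{equation}
satisfies $\Theta_rx_t=x_{s_r(t)}\Theta_r$ and $\Theta_r^2=2x_r^2+2x_{r+1}^2-(x_r^2-x_{r+1}^2)^2$. Put $q(a)=a(a+1)$. If $a,b\geq 0$ are integers with $|a-b|\geq 2$, then $\Theta_r^2$ is invertible over $K$ on a weight space with entries $q(a),q(b)$ in positions $r,r+1$. We need three more facts.
\begin{enumerate}[(a)]
\item Over $K$ or $k$, the simple $\H_1$-supermodule $L(\xi)$ has dimension $2$, with $x_1$ acting as $\xi$ on the even part and as $-\xi$ on the odd part. It has type $\mathsf Q$ exactly when $\xi=0$. There is one simple $\P_d$-supermodule of each weight. If the weight has $t$ zeros, it has dimension $2^{d-\lfloor t/2\rfloor}$, and type $\mathsf M$ exactly when $t$ is even.
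\item Suppose a simple $K\H_d$-supermodule has only one weight, and adjacent entries of this weight are distinct. Then it is simple over $K\P_d$. Indeed, each $\Theta_r$ acts as zero, so by (\ref{theta}) each $s_r$ acts as an element of $K\P_d$.
\item Over $k$ there is exactly one simple $\H_2$-supermodule with weight $(0,0)$. It has dimension $4$ and type $\mathsf M$. This is a case of Kato's theorem for $\H_d$; see \cite[Chapter 16]{Kleshchev}.
\end{enumerate}
\end{void}

\begin{void}\label{finite}
\textbf{Sergeev superalgebras.} Let $\mathcal C_t$ be the Clifford superalgebra over $\O$ on $t$ generators, and let $\mathcal Y_n=\mathcal C_n\rtimes S_n$. It is the quotient of $\H_n$ by the relation $x_1=0$. Moreover $\mathcal Y_n\cong\mathcal T_n\otimes\mathcal C_n$, where $\mathcal T_n=\O\tilde S_n(1-z)$ is graded by the sign; see \cite[Chapter 13]{Kleshchev}.

Choose $j\in\{0,1\}$ so that $n+j$ is even if $G=\tilde S_n$ and odd if $G=\tilde A_n$. Put $\A_m=\mathcal C_j\otimes\mathcal Y_m$ and $\A=\A_n$. The superalgebras $\mathcal C_{2t}$ are matrix superalgebras, and $\mathcal T_n\otimes\mathcal C_1$ is a $2\times2$ matrix algebra over the even part of $\mathcal T_n$. Hence $\A$, as an ungraded algebra, is a matrix algebra over $\O G(1-z)$. Applying $\alpha$ entrywise gives an automorphism $\beta$ of $\A$. It need not respect the grading.

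We draw strict partitions as shifted diagrams. The nodes of a row of length $a$ have {\it contents} $0,1,\dots,a-1$. A node of content $c$ has {\it residue} $q(c)$ modulo $p$. The simple $K\A$-supermodules $V_\lambda$ are indexed by the strict partitions of $n$. By \cite{Nazarov} (see also \cite{HKS}), the weights of $V_\lambda$ are the sequences $(q(a_1),\dots,q(a_n))$, where $(a_1,\dots,a_n)$ is the content sequence of a standard shifted tableau of shape $\lambda$.

The supermodule $V_\lambda$ has type $\mathsf Q$ exactly when $\lambda\in\D$, and its two summands then correspond to $\chi_\lambda^\pm$. Write $\delta_\lambda$ for the difference of their characters. By Proposition \ref{signs}, $\beta$ preserves the annihilator of every $V_\lambda$, and
\begin{equation}\label{delta}
\delta_\lambda\circ\beta=\varepsilon_\lambda\delta_\lambda\qquad(\lambda\in\D).
\end{equation}
\end{void}

\begin{lemma}\label{fix}
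Given pairwise orthogonal even idempotents of $\A$, we can compose $\beta$ with an inner automorphism so that it fixes each of them.
\end{lemma}

\begin{proof}
We may assume that their sum is $1$. An even idempotent $e$ has the same rank on the two summands of each $V_\lambda$ of type $\mathsf Q$. So the projective modules $\A e$ and $\A\beta(e)$ have the same character. Projective $\O G$-modules are determined by their characters, so $\A e\cong\A\beta(e)$. Hence the two decompositions of $1$ are conjugate.
\end{proof}

\section{On idempotent truncations}\label{s3}

For a sequence $\bi$ of $n$ residues, let $e(\bi)\in\O[x_1^2,\dots,x_n^2]\subseteq\A$ be the idempotent that projects onto the weights congruent to $\bi$. Let $\P$ be the subalgebra of $\A$ generated by $\mathcal C_j$ and all $x_r$ and $c_r$. In the spirit of \cite{BK}, put
$$\psi_r=\sum_{\bi}e(s_r\bi)\,s_r\,e(\bi).$$
For each $w\in S_n$ choose a reduced word, and let $\psi_w$ be the corresponding product of the $\psi_r$. Then $\psi_we(\bi)=e(w\bi)\psi_w$.

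\begin{lemma}\label{span}
For any choice of reduced words, $\A=\sum_{w\in S_n}\psi_w\P$.
\end{lemma}

\begin{proof}
Choose a monic polynomial over $\O$ that annihilates every $x_r^2$. It yields polynomials $f_i$, independent of $r$, such that $e(\bi)=\prod_rf_{i_r}(x_r^2)$. Hence $s_re(\bi)\in e(s_r\bi)s_r+\P$. Multiplying on the right by $e(\bi)$ and summing gives $s_r\in\psi_r+\P$. So $\psi_w-w$ lies in the sum of the $w'\P$ with $w'$ shorter than $w$. The lemma follows by induction on length.
\end{proof}

Let $n=m+d$. Shifting all indices by $m$ gives a homomorphism $\H_d\to\A$, whose image supercommutes with $\A_m$. Lemma \ref{span} holds for this image, with $S_d$ and $\P_d$ in place of $S_n$ and $\P$, by the same proof. For a sequence $\mathbf u$ of $d$ residues, $e(\mathbf u)$ denotes the sum of the $e(\bi)$ such that $\bi$ ends with $\mathbf u$.

\begin{notation}\label{trunc}
Let $\kappa$ be a strict partition of $m$. Let $\Sigma$ be a non-empty set of strict partitions $\nu\supseteq\kappa$ of $n$ such that all the $\nu/\kappa$ have the same multiset of residues. Let $f$ be the sum of the $e(\mathbf u)$ over the orderings $\mathbf u$ of this multiset. Let $\A_\Sigma$ be the image of $\A$ in its action on $\bigoplus_{\nu\in\Sigma}V_\nu$. Let $\Gamma$ and $\R$ be the images of $\A_m$ and $\H_d$ in $f\A_\Sigma f$. Consider the following hypothesis.
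\begin{enumerate}
\item[(H)] If $\kappa^-\subsetneq\kappa\subsetneq\kappa^+\subseteq\nu$ are strict partitions and $\nu\in\Sigma$, then $\kappa/\kappa^-$ and $\kappa^+/\kappa$ have different multisets of residues.
\end{enumerate}
\end{notation}

\begin{proposition}\label{tensor}
Assume {\rm (H)}. Then $K\Gamma$ is the simple quotient of $K\A_m$ belonging to $V_\kappa$, and multiplication is an isomorphism
$$\Gamma\otimes_\O\R\cong f\A_\Sigma f.$$
The superalgebra $K\R$ is semisimple. Its simple supermodules $W_\nu$ are indexed by $\nu\in\Sigma$, and the weights of $W_\nu$ are those given by the standard tableaux of shape $\nu/\kappa$.
\end{proposition}

\begin{proof}
Take a standard tableau of shape $\nu\in\Sigma$ whose weight occurs in $fV_\nu$. Its first $m$ nodes form a strict partition $\kappa'$ with the same multiset of residues as $\kappa$. If $\kappa'\neq\kappa$, then $\kappa\cap\kappa'$ and $\kappa\cup\kappa'$ violate (H). So $\kappa'=\kappa$, and $\A_m$ acts on $fV_\nu$ through $V_\kappa$ only.

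Write $w\in S_n$ as $w_1\tau w_2$, with lengths adding, where $w_1,w_2\in S_m\times S_d$ and $\tau$ is shortest in its double coset. For some $r\geq0$, the element $\tau$ interchanges the intervals $[m-r+1,m]$ and $[m+1,m+r]$. Choose the reduced word of $w$ to match this factorisation.

Suppose that $f\psi_\tau f$ acts non-trivially on $V_\nu$. Then there are standard tableaux of shape $\nu$, both beginning with $\kappa$, whose residue sequences are $\bi$ and $\tau\bi$. The last $r$ nodes of $\kappa$ in the first tableau have the same residues as the first $r$ nodes outside $\kappa$ in the second. By (H), $r=0$. Lemma \ref{span} now gives $f\A_\Sigma f=\Gamma\R$.

Since $K\Gamma$ is a split simple superalgebra, each graded ideal of $K\Gamma\otimes K\R$ has the form $K\Gamma\otimes I$. So the multiplication map is injective. Finally, $fK\A_\Sigma f$ is a product of simple superalgebras indexed by $\Sigma$, so the same holds for $K\R$. The weights of $W_\nu$ are the last $d$ entries of the weights of $fV_\nu$.
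\end{proof}

\section{On congruences between traces}\label{s4}

Fix a residue $i$. The {\it $i$-core} $\kappa$ of a strict partition $\lambda$ is obtained by removing nodes of residue $i$ for as long as possible. Two consecutive contents have the same residue only if they are $t-1,t$ with $p\mid t$, and that residue is $0$. So each connected component of $\lambda/\kappa$ is of one of three {\it kinds}:
\begin{enumerate}[$\bullet$]
\item a {\it diagonal node}, of content $0$;
\item a {\it single node}, of positive content;
\item a {\it domino}, with contents $t-1,t$ in either order, where $p\mid t$.
\end{enumerate}
The first and third kinds occur only for $i=0$. Contents in different components differ by at least $2$. Hypothesis (H) holds for any set of strict partitions of $n$ with $i$-core $\kappa$, since $\kappa$ has no removable node of residue $i$.

\begin{lemma}\label{trace}
Let $\kappa\neq\lambda$ be the $i$-core of $\lambda$ and let $d=|\lambda/\kappa|$. There is a trace $\Phi_\lambda:\H_d\to\O$ that vanishes on the annihilator of $W_\lambda$ and has the following properties.
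\begin{enumerate}[{\rm (i)}]
\item Up to sign, $\bar\Phi_\lambda$ depends only on $i$ and on the number of components of $\lambda/\kappa$ of each kind.
\item $\bar\Phi_\lambda\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the $N$ components by kind, in the order above. Let $\H'\subseteq\H_d$ be the corresponding tensor product of copies of $\H_1$ and $\H_2$. Filling the components in turn gives a standard tableau, whose weight space in $W_\lambda$ is stable under $\H'$. By \ref{affine}(a) and (b), this space contains a simple subsupermodule $W'=W_1\otimes\dots\otimes W_N$. Here $W_r=L(0)$ for a diagonal node, $W_r=L(\xi)$ with $\xi^2=q(a)$ for a single node of content $a$, and $W_r$ has dimension $4$ and type $\mathsf M$ for a domino.

The supermodule induced from $W'$ to $\H_d$ is simple. Indeed, its weights are the shuffles of the weights of the $W_r$, and these are distinct. The invertible operators $\Theta_r$ carry each weight space to $W'$, which generates. Hence $W_\lambda$ is this induced supermodule.

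We define an $\O$-valued trace $\varphi_r$ for each component.
\begin{enumerate}[$\bullet$]
\item For a diagonal node, put $\varphi_r(g)=\str(Jg\mid L(0))$. Here $J$ is the odd operator that anticommutes with $c_1$, scaled so that $\varphi_r(c_1)=1$.
\item For a single node, put $\varphi_r=\xi^{-1}\str$. It takes the value $2\xi^{e-1}$ on $x_1^e$ for odd $e$, and vanishes on the other monomials in $x_1,c_1$. Since $\xi^2$ reduces to $i$, the form $\bar\varphi_r$ depends only on $i$.
\item For a domino, put $\varphi_r=\str$. By \ref{affine}(c), a graded lattice in $W_r$ reduces to the unique simple supermodule of weight $(0,0)$. So $\bar\varphi_r$ is determined up to sign.
\end{enumerate}
The algebra $\H_d$ is a free right $\H'$-module on a set of coset representatives $w\in S_d$. For $g\in\H_d$ write $gw=\sum_{w'}w'g_{w'w}$ with $g_{w'w}\in\H'$, and put
$$\Phi_\lambda(g)=\sum_w(\varphi_1\otimes\dots\otimes\varphi_N)(g_{ww}).$$
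This is an $\O$-valued trace, and it satisfies (i). By construction,
\begin{equation}\label{Phi}
\Phi_\lambda(g)=\pm\,\str(Jg\mid W_\lambda)\prod_{\text{single nodes}}\xi^{-1},
\end{equation}
where $J$ is induced from $L(0)$ if there is a diagonal node, and $J=1$ otherwise. So $\Phi_\lambda$ vanishes on the annihilator of $W_\lambda$.

To prove (ii), suppose first that there is no diagonal node. We evaluate $\Phi_\lambda$ at
$$g=(1+x_1)\cdots(1+x_d)\,x_d^{N-1}\,s_1s_2\cdots s_{d-1}.$$
For each node of content $a$ fix a square root $\xi$ of $q(a)$. The joint eigenspaces of $x_1,\dots,x_d$ on $W_\lambda$ are lines. Each is given by a value $\pm\xi$ at every node together with a standard tableau, which lists these values as $\zeta_1,\dots,\zeta_d$. The $\Theta_r$ are even and the $c_r$ are odd. So, up to an overall sign, a line counts in the supertrace with the product of the chosen signs.

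By (\ref{theta}), $s_r$ sends such a line into the sum of three lines: the line itself, with coefficient $(\zeta_{r+1}-\zeta_r)^{-1}$; the line with $\zeta_r,\zeta_{r+1}$ interchanged; and the line with both negated. In $s_1\cdots s_{d-1}$ only $s_{d-1}$ can change $\zeta_d$. By descending induction, the diagonal entry of this product is therefore $\prod_r(\zeta_{r+1}-\zeta_r)^{-1}$.

Fix the values at the nodes. Let $y_1,\dots,y_N$ be the values at the last nodes of the components. Let $I$ be the product, over the dominoes, of $(\text{second value}-\text{first value})^{-1}$. For an indeterminate $T$ we have
$$\sum_{\text{tableaux}}\frac1{(T-\zeta_d)\prod_r(\zeta_{r+1}-\zeta_r)}=\frac I{(T-y_1)\cdots(T-y_N)}.$$
This follows by induction on $d$: the residues of the two sides at $T=y_r$ agree, by the identity for the shape with that node removed. The coefficient of $T^{-N}$ in the expansion at infinity gives
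$$\sum_{\text{tableaux}}\zeta_d^{N-1}\prod_r(\zeta_{r+1}-\zeta_r)^{-1}=I.$$

The sum over the signs now factors over the components. A single node contributes $(1+\xi)-(1-\xi)=2\xi$. A domino with square roots $\xi,\xi'$ contributes
$$\sum_{\eta,\eta'=\pm1}\eta\eta'\,\frac{(1+\eta\xi)(1+\eta'\xi')}{\eta'\xi'-\eta\xi}=\frac{8\xi\xi'}{\xi'^2-\xi^2}.$$
As $\{\xi^2,\xi'^2\}=\{t(t-1),t(t+1)\}$, the square of this number is $16(t^2-1)$. This is a unit, because $p\mid t$. By (\ref{Phi}), $\Phi_\lambda(g)$ is a unit.

If there is a diagonal node, form $g$ in the positions $2,\dots,d$ for the other components, taking $g=1$ if there are none. The operator $Jc_1g$ anticommutes with $x_1$. So it has supertrace zero on the part of $W_\lambda$ where $x_1$ is invertible. The remaining part is the tensor product of $L(0)$ with the supermodule induced from the other components. By the previous case, $\Phi_\lambda(c_1g)$ is a unit.
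\end{proof}

\begin{proposition}\label{same}
Let $\lambda,\mu\in\D$ have the same $i$-core $\kappa$. If $\lambda/\kappa$ and $\mu/\kappa$ have the same number of components of each kind, then $\lambda\sim\mu$.
\end{proposition}

\begin{proof}
We may assume $\lambda\neq\mu$. Apply Proposition \ref{tensor} with $\Sigma=\{\lambda,\mu\}$. Choose a trace $\delta$ on $\Gamma$ with $\delta(\Gamma)=\O$. By the uniqueness in \ref{super}, the restriction of $\delta_\lambda$ to $f\A_\Sigma f=\Gamma\otimes\R$ is a nonzero multiple of $\Delta_\lambda=\delta\otimes\Phi_\lambda$. The same holds for $\mu$.

By Lemma \ref{fix} we may assume $\beta(f)=f$. Then (\ref{delta}) gives $\Delta_\lambda\circ\beta=\varepsilon_\lambda\Delta_\lambda$ and $\Delta_\mu\circ\beta=\varepsilon_\mu\Delta_\mu$. By Lemma \ref{trace}, $\bar\Delta_\lambda=\pm\bar\Delta_\mu\neq0$. Since $p$ is odd, $\varepsilon_\lambda=\varepsilon_\mu$.
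\end{proof}

\section{On links between partitions of different lengths}\label{s5}

\begin{proposition}\label{length}
Let $p\geq5$. Let $\kappa$ be a strict partition of $n-3$ whose parts are at least $3$. Let $a$ be a part of $\kappa$ such that $a+1,a+2,a+3$ are not parts. Assume one of the following.
\begin{enumerate}[{\rm (A)}]
\item $p\mid a+2$, and $\kappa$ has no removable node of residue $0$ or $2$.
\item $p\mid a+1$, and no partition obtained from $\kappa$ by removing zero or more nodes of residue $2$ has a removable node of residue $0$.
\end{enumerate}
Obtain $\lambda$ from $\kappa$ by adjoining the parts $2$ and $1$, and $\mu$ by replacing $a$ with $a+3$. If $\lambda,\mu\in\D$, then $\lambda\sim\mu$.
\end{proposition}

\begin{proof}
The shapes $\lambda/\kappa$ and $\mu/\kappa$ each have just one standard tableau. For $\lambda/\kappa$ its residue sequence is $\mathbf u=(0,2,0)$. For $\mu/\kappa$ it is $\mathbf v=(2,0,0)$ in case (A) and $\mathbf v=(0,0,2)$ in case (B).

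In case (A), obtain $\nu$ from $\kappa$ by replacing $a$ with $a+2$ and adjoining the part $1$. In case (B), replace $a$ with $a+1$ and adjoin the part $2$. In both cases $\mathbf u$ and $\mathbf v$ are residue sequences of tableaux of shape $\nu/\kappa$.

The set $\Sigma=\{\lambda,\mu,\nu\}$ satisfies (H). This is clear in case (A). In case (B) it holds because each $\kappa^+/\kappa$ has residues in $\{0,2\}$ and contains a node of residue $0$. Put $e=e(\mathbf u)$ and $e'=e(\mathbf v)$.

\medskip
{\it Step 1: the algebras $e\R e$ and $e'\R e'$.} By \ref{affine}(a) and (b), $W_\lambda$ and $W_\mu$ have type $\mathsf M$ and dimensions $4$ and $8$. Choose graded lattices in them. Then $\bar W_\lambda$ is simple of type $\mathsf M$ over $\P_3$, by \ref{affine}(a). Let $\H'$ be $\H_1\otimes\H_2$ in case (A) and $\H_2\otimes\H_1$ in case (B). By \ref{affine}(c), the only simple $\H'$-supermodule of weight $\mathbf v$ over $k$ has dimension $8$ and type $\mathsf M$. So it is $\bar W_\mu$.

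Hence $e\R e$ and $e'\R e'$ map onto the full endomorphism superalgebras $E_\lambda$ and $E_\mu$ of the two lattices. Let $\p$ and $\q$ be the kernels. We claim that they lie in the radicals.

By Lemma \ref{span}, $e'\R e'$ is a quotient of $\H'$. So $\bar W_\mu$ is its only simple supermodule, and $\q$ lies in the radical. It also follows that $\bar W_\mu$ is the only simple $\R$-supermodule not killed by $e'$.

The stabiliser of $\mathbf u$ in $S_3$ is generated by $s_1s_2s_1=s_2s_1s_2$, and one of these two words passes through $\mathbf v$. So Lemma \ref{span} gives
$$e\R e=e\P_3+e\R e'\R e.$$
Let $S$ be a simple $\R$-supermodule with $eS\neq0$. Since $e\bar W_\mu=0$, we have $e'S=0$. So $eS$ is simple over $\P_3$, and is isomorphic to $\bar W_\lambda$. This proves the claim.

\medskip
{\it Step 2: the bimodule $e'\R e$.} Put $X_0=e'\R e$ and
$$Y_0=X_0/(\m X_0+\q X_0+X_0\p).$$
Both $e$ and $e'$ act non-trivially on $W_\nu$, so $X_0\neq0$. By Step 1 and Nakayama's lemma, $Y_0\neq0$.

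Exactly two permutations take $\mathbf u$ to $\mathbf v$. So $X_0$ is generated by two elements as a right $e\R e$-module, and $\dim_kY_0\leq2\dim_k\bar E_\lambda=32$. On the other hand, a simple $(\bar E_\mu,\bar E_\lambda)$-bimodule has dimension $8\cdot4=32$. Hence $Y_0\cong{\rm Hom}_k(\bar W_\lambda,\bar W_\mu)$, up to change of parity.

Let $\pi_\lambda\in E_\lambda$ and $\pi_\mu\in E_\mu$ act as $1$ on even vectors and as $-1$ on odd vectors. Then there is a sign $\eta$ such that
\begin{equation}\label{parity}
\pi_\mu y=\eta(-1)^{|y|}y\pi_\lambda\qquad\text{for all homogeneous }y\in Y_0.
\end{equation}

\medskip
{\it Step 3: comparison of the signs.} By Lemma \ref{fix} we may assume that $\beta$ fixes $e$ and $e'$. By Proposition \ref{tensor}, the annihilator of $V_\lambda$ in $e\A_\Sigma e$ is $\Gamma\otimes\p$, and that of $V_\mu$ in $e'\A_\Sigma e'$ is $\Gamma\otimes\q$. Both are $\beta$-stable. So $\beta$ acts compatibly on the algebras $\Gamma\otimes E_\mu$ and $\Gamma\otimes E_\lambda$ and on their bimodule $Y=\bar\Gamma\otimes Y_0$, which is a quotient of $e'\A_\Sigma e$.

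Since $V_\lambda$ has type $\mathsf Q$ and $W_\lambda$ has type $\mathsf M$, the superalgebra $K\Gamma$ has type $\mathsf Q$. So there is an odd element $t\in\Gamma\setminus\m\Gamma$ which commutes, in the ungraded sense, with all of $\Gamma$. The elements $t_\lambda=t\otimes\pi_\lambda$ and $t_\mu=t\otimes\pi_\mu$ are odd, and they are central in the ungraded algebras $\Gamma\otimes E_\lambda$ and $\Gamma\otimes E_\mu$. Each therefore acts by opposite scalars on the two simple modules over $K$. Hence
$$\beta(t_\lambda)=\varepsilon_\lambda t_\lambda,\qquad\beta(t_\mu)=\varepsilon_\mu t_\mu.$$
For $\gamma\in\bar\Gamma$ and homogeneous $y\in Y_0$, equation (\ref{parity}) and the sign rule give
$$t_\mu(\gamma\otimes y)=t\gamma\otimes\pi_\mu y=\eta\,(\gamma\otimes y)\,t_\lambda.$$
So $t_\mu v=\eta\,vt_\lambda$ for all $v\in Y$. Applying $\beta$ gives $\varepsilon_\mu t_\mu v=\eta\,\varepsilon_\lambda vt_\lambda$ for all $v\in Y$. Since $\bar t\neq0$, we have $t_\mu Y\neq0$. Therefore $\varepsilon_\lambda=\varepsilon_\mu$.
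\end{proof}

For six small cases we use Brauer trees, by the method of Bleher, Hiss and Kimmerle \cite{BHK}.

\begin{lemma}\label{trees}
For each row of the following table, $\lambda\sim\mu$ whenever $\lambda,\mu\in\D$.
$$\begin{array}{c|l|l|c|l}
n&\lambda&\mu&p&\bar p\text{-core}\\\hline
9&(6,3)&(8,1)&5&(3,1)\\
10&(6,3,1)&(10)&7&(3)\\
13&(6,4,2,1)&(11,2)&7&(4,2)\\
17&(7,4,3,2,1)&(14,2,1)&11&(3,2,1)\\
22&(7,5,4,3,2,1)&(16,3,2,1)&11&(5,3,2,1)\\
28&(7,6,5,4,3,2,1)&(18,4,3,2,1)&13&(5,4,3,2,1)
\end{array}$$
\end{lemma}

\begin{proof}
In each row, $\lambda$ and $\mu$ have the stated bar core and bar weight $1$. So $\chi_\lambda^\pm$ and $\chi_\mu^\pm$ lie in one $p$-block of $G$, whose defect groups have order $p$; see \cite{Humphreys,Olsson}. No part of $\lambda$ or $\mu$ is divisible by $p$. By \ref{schur}, the two characters of each pair therefore differ on a $p$-regular class, so they label different vertices of the Brauer tree.

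Replacing $\alpha$ by $\alpha\sigma$ if necessary, assume $\varepsilon_\lambda=1$. Then $\alpha$ acts on the tree and fixes two vertices, so it fixes the path between them. It also preserves the cyclic order of the edges at each vertex, as this order is given by the composition series of the uniserial modules at that vertex. So $\alpha$ fixes the whole tree, and $\varepsilon_\mu=1$.
\end{proof}

\section{On partitions of a fixed length}\label{s6}

In this section we identify a strict partition with its set of parts. All partitions lie in $\D$ and have the same length, and ``greater'' refers to the lexicographic order.

\begin{void}\label{transfer}
\textbf{Transfers.} A {\it transfer} $(y,x)$ in a partition $A$ is a pair of parts $y>x\geq2$ with $y+1\notin A$ and $x-1\notin A$. Its result $A[y,x]$ has the parts $y+1,x-1$ in place of $y,x$. A node of content $x-1$ is removed and one of content $y$ is added, and
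$$q(y)-q(x-1)=(y-x+1)(y+x).$$
Call an odd prime {\it admissible} if it divides this number. One of the two factors is odd and at least $3$, so an admissible prime $p$ exists.

If $x\not\equiv0,1\pmod p$, then the two nodes have the same nonzero residue. So $A\sim A[y,x]$ by Proposition \ref{same}.

Suppose instead that $x\equiv0$ or $1$. Then $y\equiv0$ or $-1$. Consider the triples $\{t-1,t,t+1\}$, for positive multiples $t$ of $p$, which contain one or two parts of $A$. The {\it state} of such a triple is the number of nodes of content $t-1$ or $t$ that lie outside the $0$-core. Writing $1$ for a part and $0$ for a gap, the states $0,1,2$ are
$$100,\ 010,\ 001\qquad\text{or}\qquad110,\ 101,\ 011.$$
By Proposition \ref{same}, exchanging the states of two triples gives a linked partition. Here each triple keeps its number of parts.

The triple containing $x-1,x$ lies below the triple containing $y,y+1$. Their states $h\in\{1,2\}$ and $h'\in\{0,1\}$ are given by
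\begin{equation}\label{states}
\begin{aligned}
h=1&\iff(x\equiv1\text{ and }x-2\in A)\ \text{ or }\ (x\equiv0\text{ and }x+1\notin A),\\
h'=1&\iff(y\equiv0\text{ and }y-1\notin A)\ \text{ or }\ (y\equiv-1\text{ and }y+2\in A).
\end{aligned}
\end{equation}
In $A[y,x]$ the two states are $h-1$ and $h'+1$. There are three possibilities.
\begin{enumerate}[$\bullet$]
\item If $h-h'=1$, then $A\sim A[y,x]$.
\item If $h-h'=2$, then exchanging the states links $A$ to a greater partition.
\item If $h=h'=1$, we call $p$ {\it obstructed}. Then $A[y,x]\sim A^-$, where $A^-$ has state $2$ in the lower triple and state $0$ in the upper triple.
\end{enumerate}
Thus every admissible prime that is not obstructed links $A$ to a greater partition. If $y$ is the largest part and $y-1\notin A$, then that partition has a part larger than $y$.
\end{void}

\begin{proposition}\label{greater}
Suppose that $A\in\D$ is not the greatest partition of its length in $\D$. Then $A$ is linked to a greater one, except possibly when $A=(x+3,x)$ and $2x+3$ is a power of $3$.
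\end{proposition}

\begin{proof}
Suppose that $A$ is linked to no greater partition. Then every admissible prime of every transfer in $A$ is obstructed. Let $w\geq0$ be maximal with $1,\dots,w\in A$, and call the other parts {\it outer}. There are at least two outer parts, since $A$ is not the greatest. We use (\ref{states}) throughout.

\medskip
{\it Step 1: no two outer parts are consecutive.} Otherwise let $x,x+1,\dots,c$ be the highest maximal run of two or more outer parts.

If $c-x$ is even, take the transfer $(c,x)$ and a prime dividing $c-x+1$. If $x\equiv0$ then $h=2$. If $x\equiv1$ then $c\equiv0$ and $h'=0$.

If $c-x$ is odd, let $y$ be maximal with $c,c+2,\dots,y\in A$. Take the transfer $(y,x)$ and a prime dividing $y+x$. If $x\equiv0$ then $h=2$. If $x\equiv1$ then $y\equiv-1$ and $h'=0$.

In both cases the prime is not obstructed, a contradiction.

\medskip
{\it Step 2: if $y$ and $y-2$ are outer parts, then $y-1$ is a power of $2$ and $y-4=w\geq1$.} Consider the transfer $(y,y-2)$. An odd prime dividing $y-1$ would be admissible with $y-2\equiv-1$, and so not obstructed. Hence $y-1$ is a power of $2$.

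It follows that there are no three outer parts $v,v-2,v-4$. For $v-1$ and $v-3$ would both be powers of $2$, which forces $v-4=1$. Now the prime $3$ is admissible, hence obstructed, so $y-4\in A$ or $y+2\in A$. Therefore $y-4$ is a part which is not outer. Since $y-3\notin A$, we get $y-4=w$.

\medskip
From now on $x<y$ are the two smallest outer parts. By Steps 1 and 2, none of $x\pm1$, $y\pm1$, $y+2$ lies in $A$. So every admissible prime of $(y,x)$ divides $y$.

If $y-x\geq3$, obtain $C$ from $A$ by replacing $y,x$ with $y-1,x+1$. We claim that
\begin{equation}\label{CA}
C\sim A\quad\text{if $y-x-1$ has an odd prime factor.}
\end{equation}
Indeed, such a prime is admissible for the transfer $(y-1,x+1)$ in $C$, whose result is $A$. Also $y-x\geq4$. If $x+1\equiv1$ then $(h,h')=(2,1)$, and if $x+1\equiv0$ then $(h,h')=(1,0)$. This proves (\ref{CA}).

If $y-x$ is odd, then a prime factor of $y+x$ divides both $x$ and $y$, and for this prime $A^-=C$. So
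\begin{equation}\label{Cup}
C\sim A[y,x]\quad\text{if $y-x$ is odd.}
\end{equation}
In particular, if $y-x=3$, then $3\mid x$ and $y+x$ is a power of $3$.

\medskip
{\it Step 3: the case $x-2\in A$.} Here $x=w+2$ and $w\geq1$. Obtain $B$ from $A$ by replacing $y,w$ with $y-1,w+1$, so that $A=B[y-1,w+1]$.

If $y-x\geq3$, then $B\sim C$. To see this, note that $C=B[w+2,w+1]$, and take a prime $p$ dividing $2w+3$. Either $w+1\not\equiv0,1$, or $p=3$ and $3\mid w$. In the second case $3\nmid x$, so $y-x\neq3$. Then $w+4\notin B$, and $(h,h')=(1,0)$.

Suppose that $y-x$ is odd. Take the transfer $(y-1,w+1)$ in $B$ and a prime dividing the odd number $y+w$. If $w+1\equiv1$ then $(h,h')=(1,0)$. If $w+1\equiv0$ then $(h,h')=(2,1)$. So $A\sim B\sim C\sim A[y,x]$ by (\ref{Cup}), a contradiction.

Suppose that $y-x$ is even. For a prime dividing $y-x+1$ we have $A^-=B$, so $B\sim A[y,x]$. If $y-x\geq4$, then $B\sim C\sim A$ by (\ref{CA}). If $y-x=2$, then $x$ is odd by Step 2. A prime factor of $x$ then divides $y+w=2x$, so it is admissible for the transfer $(y-1,w+1)$ in $B$. It has $w+1\equiv-1$, so again $B\sim A$. In both cases $A\sim A[y,x]$, a contradiction.

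\medskip
{\it Step 4: the case $x-2\notin A$.} An odd prime dividing $y-x+1$ would have $x\equiv1$ and $h=2$. So $y-x+1$ is a power of $2$, and $y-x$ is odd. If $y-x>3$, then $y-x-1$ has an odd prime factor, and (\ref{CA}) and (\ref{Cup}) give a contradiction. Hence
$$y=x+3,\qquad3\mid x,\qquad y+x=3^r.$$

Suppose that $A$ has a part $v>y$. Then $v+2\notin A$ by Step 2. Let $x'\in\{x,y\}$ have the same parity as $v$. Since $x'-2\notin A$, a prime dividing $v-x'+1$ is not obstructed for $(v,x')$. This is impossible, so $y$ is the largest part.

If $w=0$, we are in the excluded case. So let $w\geq1$. Then $x\geq w+3$ and $r\geq3$. Obtain $D$ from $A$ by replacing $x,w$ with $x-1,w+1$. Take an admissible prime $p$ for the transfer $(x-1,w+1)$ in $D$, whose result is $A$. The value $h=2$ would require $p\mid w+1$ and $x=w+3$. But then $p\mid2w+3$, which is impossible. So either $D\sim A$, or $p$ is obstructed and $D^-\sim A$. It suffices to link $D$, or $D^-$ respectively, to a partition with a part larger than $y$.

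Consider $D$. If $x\geq w+4$, take the transfer $(y,x-1)$ and an odd prime dividing $3^r-1$. Such a prime exists as $r\geq3$. It does not divide $2y=3^r+3$, so it is not obstructed. If $x=w+3$, take the transfer $(y,w+1)$ and a prime dividing $y+w+1=3^r-2$. An obstruction requires $y\equiv0$. But then $w+1\equiv0$, and $h=2$ because $w+2\in D$.

Consider $D^-$. Here $p$ is obstructed, so $p\mid x-1$, and hence $p\geq5$. Thus $D^-$ has the parts $y$ and $x-2$, and its other parts are at most $x-5$. The prime $3$ is admissible for the transfer $(y,x-2)$ in $D^-$, and it has $h=2$. So it is not obstructed.

In each case $A$ is linked to a greater partition. This contradiction completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{coherent} and \ref{main}}\label{s7}

\begin{void}
\textbf{Proof of Theorem \ref{coherent}.} By Proposition \ref{greater}, all partitions in $\D$ of a given length $\ell\neq2$ are linked to one another.

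Let $\ell\geq3$ be a length occurring in $\D$. We link a partition of length $\ell$ to one of length $\ell-2$. Put $a=n-\ell(\ell-1)/2$, so that $a\geq\ell$. Put $\kappa=(a,\ell-1,\ell-2,\dots,3)$, which is $(a)$ when $\ell=3$.

The only pairs of consecutive positive integers with no prime factor above $3$ are $(1,2)$, $(2,3)$, $(3,4)$ and $(8,9)$. This is a classical result of Levi ben Gerson. So if $a\neq7$, some prime $p\geq5$ divides $a+2$ or $a+1$. A removable node of $\kappa$ has content $2$ or $a-1$, and $q(2)=6\not\equiv0,2\pmod p$.
\begin{enumerate}[$\bullet$]
\item If $p\mid a+2$, then $q(a-1)\equiv6$. So condition (A) of Proposition \ref{length} holds.
\item If $p\mid a+1$, then $q(a-1)\equiv2$. Removing a node of content $a-1$ can only expose one of content $a-2$, and $q(a-2)\equiv6$. So condition (B) holds.
\end{enumerate}
Proposition \ref{length} now gives the required link. If $a=7$, then $3\leq\ell\leq7$, and $n$ is $10$, $13$, $17$, $22$ or $28$ respectively. In these cases Lemma \ref{trees} gives the link.

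It remains to treat length $2$. By Proposition \ref{greater}, we need only link $(x+3,x)$ to a greater partition of length $2$ when $n=2x+3=3^r$. For $r=2$ this is the first row of Lemma \ref{trees}.

Let $r\geq3$. The number $x-1=(3^r-5)/2$ is at least $11$, and it is not divisible by $3$, $4$ or $5$. So it has a prime factor $p\geq7$. The removable nodes of $\kappa=(x+3,x-3)$ have residues $12$ and $6$, neither of which is $0$ or $2$ modulo $p$. Thus condition (A) holds with $a=x-3$. Together with the links already found, this gives
$$(x+3,x)\sim(x+3,x-3,2,1)\sim(n-6,3,2,1)\sim(n-3,3).$$
The last partition is greater than $(x+3,x)$. Hence all elements of $\D$ are linked. \hfill$\square$
\end{void}

\begin{void}
\textbf{Proof of Theorem \ref{main}.} (i). Let $\alpha$ be a normalised automorphism of $\Z G$. By Proposition \ref{signs} we may assume that it preserves cycle types. By Theorem \ref{coherent}, one of $\alpha$ and $\alpha\sigma$ has all its signs equal to $1$. That automorphism fixes every class sum, so it is central.

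(ii). Let $H$ be a group basis of $\Z G$. By \ref{classsums}, $z\in H$. So $H/\langle z\rangle$ is a group basis of $\Z[G/\langle z\rangle]$. It is isomorphic to $G/\langle z\rangle$. For $S_n$ this holds by \cite{Peterson}, for simple $A_n$ by \cite{KLST}, and for $A_4$ by Whitcomb's theorem on metabelian groups (see \cite{Sehgal}). The groups $H$ and $G$ have the same linear characters, so $z$ lies in the derived subgroup of $H$. Thus $H$ is a stem extension of $G/\langle z\rangle$ by a group of order $2$.

For $A_n$ there is only one such extension. For $S_n$ it is determined by the order of the lifts of a transposition; see \cite[Chapter 2]{HH}. By \cite{Peterson}, we may identify $H/\langle z\rangle$ with $S_n$ so that corresponding classes have the same type. By \ref{classsums}, that order is then the same in $H$ as in $G$. So $H\cong G$ in both cases.

An isomorphism $G\to H$ extends to a normalised automorphism of $\Z G$. By (i), $H$ is the image of $G$ under a central automorphism. Hence $H$ is conjugate to $G$ in $\Q G$. \hfill$\square$
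\end{void}

\end{document}
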